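# A short proof that products of ideals in dimension three are Golod

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limbu and Vraciu recently proved that the product of two proper ideals in a three-dimensional regular local ring is Golod. Their proof passes to auxiliary Gorenstein ideals and applies the Buchsbaum–Eisenbud structure theorem. We give a shorter proof that needs neither. The main step is to lift two Koszul homology classes to a Tor algebra, using the identity $ab\otimes c=a\otimes bc$.

## 1. Introduction

Let $(P,\mathfrak m,k)$ be a regular local ring of dimension $n$, and let $R=P/A$ with $A\subseteq\mathfrak m^2$. The ring $R$ is *Golod* if its Poincaré series attains Serre's upper bound:

$$
\sum_{i\ge0}\dim_k\operatorname{Tor}^R_i(k,k)\,t^i=\frac{(1+t)^n}{1-\sum_{i\ge1}\dim_k\operatorname{Tor}^P_i(R,k)\,t^{i+1}}.
$$

We give a new proof of the following result.

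**Theorem** (Limbu–Vraciu [LV, Theorem 6.3]). *Let $P$ be a regular local ring of dimension at most three, and let $I,J$ be proper ideals of $P$. Then $P/IJ$ is Golod.*

There is no assumption on the characteristic, the residue field, or the heights of the ideals.

**Previous results.** De Stefani [DS] showed that the statement fails in dimension four. In dimension three, Dao and De Stefani [DD] proved it for monomial ideals. VandeBogert [V] proved it when $J=\mathfrak m$, and when $J$ is a complete intersection contained in $I$.

The only earlier proof of the general case that I know is that of [LV]. Its main task is to rule out a nonzero product $H_1\cdot H_2$ in the Koszul homology of $P/IJ$. Given such a product, that proof proceeds in four steps.

1. It embeds $I$ and $J$ in suitable $\mathfrak m$-primary Gorenstein ideals $\mathfrak a$ and $\mathfrak b$, using Krull's intersection theorem and irreducible decomposition.
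2. It shows that the induced maps on second Koszul homology are nonzero.
3. It applies the Buchsbaum–Eisenbud structure theorem to $\mathfrak a$ and $\mathfrak b$. A comparison of resolutions and a change of basis then control all but one Pfaffian generator of each.
4. It concludes by Nakayama's lemma that $\mathfrak a+\mathfrak b$ has two generators, a contradiction.

**What is new.** The contribution of this note is the proof. We replace steps 1–3 by lifting the two factors of the product to $\operatorname{Tor}^P(P/I,P/L)$, for one explicit ideal $L$, and examining the annihilator of their product. No Gorenstein ideals, Pfaffians, or structure theorems for resolutions are used. We use no result of [LV], but two ideas come from there: treating $I$ and $J$ symmetrically, and ending with Nakayama's lemma. The easy vanishing of $H_1\cdot H_1$, reproved below, is [V, Observation 3.1].

## 2. Standard facts

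In Sections 2 and 3 we assume $\dim P\le3$. Then every finitely generated $P$-module has a finite free resolution of length at most three, and $P$ is a unique factorization domain [M, §§19–20].

Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$. It resolves $k$, and $K_i=0$ for $i\ge4$. For proper ideals $A,B$ put

$$
T_i(A,B)=\operatorname{Tor}_i^P(P/A,P/B).
$$

**Products.** The module $T_*(A,B)$ is a graded $P$-algebra annihilated by $A$. Inclusions $A\subseteq A'$ and $B\subseteq B'$ induce an algebra homomorphism $T_*(A,B)\to T_*(A',B')$. Moreover, $T_*(A,\mathfrak m)=H_*(K/AK)$ as algebras, naturally in $A$. See [CE, Chapter XI, §4] or [A, §2.3].

**Low degrees.** There are isomorphisms, natural in $A$ and $B$,

$$
T_1(A,B)\cong\frac{A\cap B}{AB},\qquad
T_2(A,B)\cong\ker\bigl(A\otimes_PB\xrightarrow{\ \mathrm{mult}\ }P\bigr).\tag{1}
$$

Indeed, the sequence $0\to B\to P\to P/B\to0$ gives $T_1(A,B)\cong\ker(B/AB\to P/A)$ and $T_2(A,B)\cong\operatorname{Tor}_1^P(P/A,B)$. The last module is the kernel of $A\otimes_P B\to B$.

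For $B=\mathfrak m$, the first isomorphism is the usual map $H_1(K/AK)\to A/\mathfrak mA$. It sends the class of $u\in K_1$, where $\partial u\in A$, to the class of $\partial u$.

**Golod's criterion** ([G]; see [A, Theorem 5.2.2]). For $A\subseteq\mathfrak m^2$, the ring $P/A$ is Golod if $K/AK$ has a *trivial Massey operation*. This is a function $\mu$ from nonempty finite sequences in a homogeneous basis of $H_{\ge1}(K/AK)$ to $K/AK$, such that $\mu(h)$ is a cycle representing $h$ and

$$
\partial\mu(h_1,\dots,h_q)=\sum_{j=1}^{q-1}\overline{\mu(h_1,\dots,h_j)}\,\mu(h_{j+1},\dots,h_q)\qquad(q\ge2).\tag{2}
$$

Here $\overline a=(-1)^{|a|+1}a$.

## 3. The proof

**Lemma.** *Let $A,L$ be proper ideals. If the natural map $T_3(A,L)\to T_3(A,\mathfrak m)$ is nonzero, then $A\subseteq L$.*

*Proof.* Let $F$ be a free resolution of $P/A$ with $F_4=0$. Then $T_3(A,L)$ is a submodule of $F_3/LF_3$, and the map in question is a restriction of $F_3/LF_3\to F_3/\mathfrak mF_3$. An element with nonzero image has a unit coordinate, so its annihilator is $L$. But $A$ annihilates $T_3(A,L)$. ∎

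*Proof of the Theorem.* Write $H_i=H_i(K/IJK)=T_i(IJ,\mathfrak m)$.

**Step 1: $H_1\cdot H_1=0$.** The space $H_1\cong IJ/\mathfrak mIJ$ is spanned by the classes of the products $fg$ with $f\in I$ and $g\in J$. Since $f,g\in\mathfrak m$, there are $u,v\in K_1$ with $\partial u=f$ and $\partial v=g$. The class corresponding to $fg$ is then

$$
h=[gu]=[fv].
$$

For a second such class $h'=[f'v']$ we get $hh'=[gf'\,uv']=0$, because $gf'\in IJ$.

**Step 2: $H_1\cdot H_2=0$.** Let $h,f,g,u,v$ be as above, and let $z\in K_2$ be a cycle modulo $IJ$. Suppose that $h[z]\ne0$. Put

$$
L=(f,g)+\mathfrak m(I+J),
$$

and consider the algebra homomorphism

$$
\rho\colon T_*(I,L)\longrightarrow T_*(I,\mathfrak m)=H_*(K/IK).
$$

Both $u$ and $z$ are cycles modulo $I$. Denote their classes in $H_*(K/IK)$ by $[u]_I$ and $[z]_I$. We make three observations.

* *The product $[u]_I[z]_I$ is nonzero.* Otherwise $uz\in IK_3$, since $K_4=0$. Then $guz\in IJK_3$, contrary to $h[z]\neq0$.

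* *The class $[u]_I$ is in the image of $\rho$.* Under (1) it is the class of $f$, and $f\in I\cap L$.

* *The class $[z]_I$ is in the image of $\rho$.* Using (1), write $[z]\in T_2(IJ,\mathfrak m)$ as $\sum a_ib_i\otimes c_i\in IJ\otimes\mathfrak m$, where $a_i\in I$, $b_i\in J$, $c_i\in\mathfrak m$ and $\sum a_ib_ic_i=0$. In $I\otimes\mathfrak m$ we have
$$
[z]_I=\sum a_ib_i\otimes c_i=\sum a_i\otimes b_ic_i .
$$
Since $b_ic_i\in\mathfrak mJ\subseteq L$, the last expression also defines an element of $\ker(I\otimes L\to P)=T_2(I,L)$. This element maps to $[z]_I$.

As $\rho$ is multiplicative, it is nonzero in degree three. The Lemma gives $I\subseteq L$.

The ideal $L$ is unchanged when $(I,f,u)$ and $(J,g,v)$ are interchanged. So the same argument, applied to $h=[fv]$, gives $J\subseteq L$. Hence

$$
I+J=L=(f,g)+\mathfrak m(I+J),
$$

and $L=(f,g)$ by Nakayama's lemma.

The elements $f,g$ are nonzero because $h\ne0$. By unique factorization, their module of relations is freely generated by $(g/d,-f/d)$, where $d=\gcd(f,g)$. Thus $\operatorname{pd}_PP/L\le2$, and so $T_3(I,L)=0$. This contradicts the fact that $\rho$ is nonzero in degree three.

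**Step 3: conclusion.** This step is standard; compare [A, Proposition 5.2.4]. Since $K_i=0$ for $i\geq4$, Steps 1 and 2 show that $H_{\ge1}\cdot H_{\ge1}=0$.

Choose cycles $\mu(h)$ representing a homogeneous basis of $H_{\ge1}$. Their pairwise products are boundaries, so we can choose elements $\mu(h_1,h_2)$, of degree $|h_1|+|h_2|+1\ge3$, that satisfy (2) for $q=2$. Set $\mu=0$ on all longer sequences. For $q\ge3$, each term on the right of (2) has a zero factor or has degree at least four, so it vanishes. Thus $\mu$ is a trivial Massey operation. As $IJ\subseteq\mathfrak m^2$, the ring $P/IJ$ is Golod. ∎

**Remark.** The graded version follows by localization. If $I,J$ are proper homogeneous ideals of $k[x,y,z]$, then localizing at $(x,y,z)$ changes neither side of Serre's bound, so $k[x,y,z]/IJ$ is Golod.
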